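# Infinitesimal variations of submanifolds: a global fundamental theorem and the sharp splitting theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We improve both main theorems of Dajczer and Jimenez on infinitesimal variations. Their Fundamental theorem is extended to submanifolds of any topology in any pseudo-Riemannian manifold. In their splitting theorem for Riemannian products, and in the theorem of Dajczer and Vlachos on which it rests, we replace the hypotheses $2p<n$, $\nu_s<n-2s$ by $\nu_s<n-s$. This bound is sharp in every codimension, and the splitting of bendings is global.

## 1. Known and new results

Manifolds are smooth, connected and of positive dimension. Let $f\colon M^n\to\tilde M^{n+p}$ be an isometric immersion, with second fundamental form $\alpha$ and shape operators $A_\eta$. An *infinitesimal bending* is a vector field $\mathcal T$ along $f$ such that
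$$\langle\tilde\nabla_X\mathcal T,Y\rangle+\langle X,\tilde\nabla_Y\mathcal T\rangle=0\qquad(X,Y\in TM).$$
For a subspace $L$ of a normal space, put $\mathcal N(\alpha_L)=\{v:\alpha(v,\cdot)\perp L\}$. The *$s$-nullity* $\nu_s$ is the maximum of $\dim\mathcal N(\alpha_L)$ over all $L$ of dimension $s$.

### Previous results

**The Fundamental theorem** [DJ1, Theorem 6]. If $M$ is simply connected and the ambient space is Euclidean, then infinitesimal bendings correspond, modulo trivial ones, to solutions $(\beta,\mathcal E)$ of the linearized Gauss, Codazzi and Ricci equations.

A conformal version is in [DJ2], and we regard the simply connected case in space forms as known (see also [DJ3]). Nonlinear Bonnet theorems for more general targets are in [B, Y]. The Killing operator of a locally symmetric space itself is studied in [CELM].

**The splitting theorem** [DJ1, Theorem 11]. Let $M^n$ be a Riemannian product with factors of dimension at least two. Suppose $f\colon M^n\to\mathbb R^{n+p}$ satisfies
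$$2p<n,\qquad \nu_s<n-2s\quad(1\le s\le p).$$
Then $f$ is an extrinsic product, and its infinitesimal bendings split locally.

The splitting of $f$ is due to Dajczer and Vlachos [DV, Theorem 5]. Under the same bounds, they also treat warped products in space forms with pairwise independent warping functions [DV, Theorem 6]. To my knowledge these bounds have not been improved. The weaker bound $\nu_s<n-s$ appears in [DJ1, Theorem 10], but there $f$ is *assumed* to be an extrinsic product.

### New results

**Theorem A**, stated in Section 2, is a Fundamental theorem with no hypothesis on the ambient metric or on the topology of $M$. It identifies the complete global obstruction. It also shows that for free immersions every value of this obstruction occurs.

**Theorem B.**

1. *Let $f\colon M^n=M_1\times\dots\times M_r\to\mathbb R^{n+p}$ be an isometric immersion of a Riemannian product. Suppose that at every point*
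$$\nu_s<n-s\qquad(1\le s\le p).$$
*Then $f=f_1\times\dots\times f_r$ is an extrinsic product. Every infinitesimal bending of $f$ is globally the sum of infinitesimal bendings of the $f_i$ and the restriction of a Killing field.*
2. *Let $f$ be an isometric immersion of a warped product $M^n=M_0\times_{\rho_1}M_1\times\dots\times_{\rho_r}M_r$ into a simply connected space form $\mathbb Q_c^{n+p}$. If $\nu_s<n-s-1$ for $1\le s\le p$ at every point, then $f$ is a warped product of isometric immersions.*

*Both statements become false if $<$ is replaced by $\le$.*

We also determine exactly when the bendings of an extrinsic product split. Say that an immersion $g\colon N\to\mathbb R^m$ has *property (P)* if every smooth $F\colon N\to\mathbb R^m$ such that $dF$ is normal-valued and $\langle F,dg\rangle$ is exact must be constant.

**Theorem C.** *Let $f=f_1\times\dots\times f_r$, $r\ge2$, be an extrinsic product in Euclidean space. All its infinitesimal bendings split as in Theorem B(1) if and only if every $f_i$ has property (P).*

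Theorem A is an application of Kostant's connection [K]. The main difficulty is in Theorem B. It rests on Lemma 1, a structure result for positive semidefinite algebraic curvature operators.

## 2. The Fundamental theorem

In this section the metrics may have any signature. On $\mathcal W=T\tilde M\oplus\mathfrak{so}(T\tilde M)$ consider Kostant's connection
$$\mathbb D_X(v,D)=\big(\tilde\nabla_Xv-DX,\ \tilde\nabla_XD-\tilde R(X,v)\big),$$
where $\tilde R(X,Y)=[\tilde\nabla_X,\tilde\nabla_Y]-\tilde\nabla_{[X,Y]}$. Its parallel sections are the jets $(v,\tilde\nabla v)$ of Killing fields [K]. So the Killing fields of the universal cover of $\tilde M$ define a parallel flat subbundle $\mathcal K\subset\mathcal W$. We write $[\,\cdot\,]$ for classes in $\mathcal W/\mathcal K$, and again $\mathbb D$ for the induced connection.

For a $\mathcal W$-valued 1-form $(\phi,\Psi)$, the value of $d^{\mathbb D}(\phi,\Psi)$ on $(X,Y)$ is
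$$\big(d^{\tilde\nabla}\phi(X,Y)+\Psi(X)Y-\Psi(Y)X,\ \ d^{\tilde\nabla}\Psi(X,Y)-\tilde R(X,\phi Y)+\tilde R(Y,\phi X)\big).\tag{1}$$
Substituting $(\phi,\Psi)=\mathbb D(v,D)$ and using both Bianchi identities gives
$$d^{\mathbb D}\mathbb D(v,D)=(0,\dot R),\tag{2}$$
where
$$\dot R(X,Y)=(\tilde\nabla_v\tilde R)(X,Y)+[\tilde R(X,Y),D]+\tilde R(DX,Y)+\tilde R(X,DY).$$
That is, $\dot R=\tilde\nabla_v\tilde R-D\cdot\tilde R$. Since $\mathcal K$ is flat, $\dot R$ depends only on $\sigma=[v,D]$, and we write $\dot R_\sigma$.

A *triple* $(\beta,\mathcal E,\sigma)$ consists of a symmetric tensor $\beta\colon TM\times TM\to N_fM$, a 1-form $\mathcal E$ with values in $\mathfrak{so}(N_fM)$, and a section $\sigma$ of $f^*(\mathcal W/\mathcal K)$. Define $B_\eta$ by $\langle B_\eta X,Y\rangle=\langle\beta(X,Y),\eta\rangle$, and set
$$\Omega(X)(Y+\eta)=\beta(X,Y)-B_\eta X+\mathcal E(X,\eta).\tag{3}$$
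The *fundamental system* is
$$A_{\beta(X,Z)}Y+B_{\alpha(X,Z)}Y-A_{\beta(Y,Z)}X-B_{\alpha(Y,Z)}X=(\dot R_\sigma(X,Y)Z)^\top,\tag{G}$$
$$(\nabla^\perp_X\beta)(Y,Z)-(\nabla^\perp_Y\beta)(X,Z)+\mathcal E(X,\alpha(Y,Z))-\mathcal E(Y,\alpha(X,Z))=(\dot R_\sigma(X,Y)Z)^\perp,\tag{C}$$
$$\begin{aligned}(\nabla^\perp_X\mathcal E)(Y,\eta)-(\nabla^\perp_Y\mathcal E)(X,\eta)&-\alpha(X,B_\eta Y)+\alpha(Y,B_\eta X)\\&-\beta(X,A_\eta Y)+\beta(Y,A_\eta X)=(\dot R_\sigma(X,Y)\eta)^\perp,\end{aligned}\tag{R}$$
$$\mathbb D_X\sigma=[0,\Omega(X)].\tag{K}$$

Given a bending $\mathcal T$, let $D$ be the unique skew endomorphism of $f^*T\tilde M$ with $DX=\tilde\nabla_X\mathcal T$ and zero normal-normal block. Put $s_{\mathcal T}=(\mathcal T,D)$. Then $\mathbb Ds_{\mathcal T}=(0,\Omega)$, and the proof below shows that $\Omega$ has the form (3). With $\sigma=[s_{\mathcal T}]$, this defines the *associated triple*. In Euclidean space, $(\beta,\mathcal E)$ is the associated pair of [DJ1].

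A bending is *trivial* if it is the first component of a parallel section of $f^*\mathcal K$. For simply connected $\tilde M$, this means that it is the restriction of a Killing field. A triple is *trivial* if it equals $(C\alpha,-\nabla^\perp C,-[0,C])$ for a section $C$ of $\mathfrak{so}(N_fM)$.

Let $\mathcal B$ be the space of bendings modulo trivial ones. Let $\mathcal Z$ be the space of solutions of the fundamental system modulo trivial triples.

**Theorem A.** *For every isometric immersion $f\colon M\to\tilde M$ of pseudo-Riemannian manifolds, taking associated triples gives an exact sequence*
$$0\longrightarrow\mathcal B\longrightarrow\mathcal Z\xrightarrow{\ \mathrm{per}\ }H^1(M;f^*\mathcal K).$$
*Here $\mathrm{per}$ is the de Rham class of $(0,\Omega)-\mathbb Ds$, for any lift $s$ of $\sigma$ to $f^*\mathcal W$. In particular, $\mathcal B\cong\mathcal Z$ if $M$ is simply connected. If $f$ is free, meaning that $\alpha\colon S^2TM\to N_fM$ is injective, then $\mathrm{per}$ is onto.*

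*Proof.* Let $\Omega$ be any 1-form with values in $\mathfrak{so}(f^*T\tilde M)$. By (1), the first component of $d^{\mathbb D}(0,\Omega)$ vanishes exactly when $\Omega(X)Y=\Omega(Y)X$. In that case $\langle\Omega(X)Y,Z\rangle$ is symmetric in $X,Y$ and skew in $Y,Z$, hence zero. So this condition says precisely that $\Omega$ has the form (3).

For such $\Omega$, the Gauss and Weingarten formulas show that the left sides of (G), (C), (R) are the three independent blocks of the skew endomorphism $d^{\tilde\nabla}\Omega(X,Y)$. By (2), therefore, $(\Omega,\sigma)$ comes from a solution of the fundamental system if and only if
$$\theta=(0,\Omega)-\mathbb Ds\quad\text{is closed and takes values in }f^*\mathcal K.\tag{4}$$
Changing the lift $s$ adds an arbitrary exact $f^*\mathcal K$-valued form to $\theta$. Thus the class of $\theta$ is well defined. It vanishes exactly when some lift satisfies $\mathbb Ds=(0,\Omega)$.

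The sections $s$ for which $\mathbb Ds$ has zero first component are exactly those of the form $s_{\mathcal T}-(0,C)$, with $\mathcal T$ a bending and $C$ a section of $\mathfrak{so}(N_fM)$. The section $-(0,C)$ produces the trivial triple of $C$. Hence the solutions with zero period are exactly the sums of an associated triple and a trivial triple.

The triple of $\mathcal T$ is trivial exactly when $s_{\mathcal T}+(0,C)$ is a parallel section of $f^*\mathcal K$ for some $C$, that is, when $\mathcal T$ is trivial. This proves exactness.

Now let $f$ be free, and let $\theta=(\phi,\Psi)$ be a closed $f^*\mathcal K$-valued form. As in Nash's linearization, choose a normal field $v$ with
$$2\langle\alpha(X,Y),v\rangle=\langle\phi X,Y\rangle+\langle\phi Y,X\rangle.$$
Then $\langle\phi X+\tilde\nabla_Xv,Y\rangle$ is skew, so $\phi+\tilde\nabla v$ extends to a skew endomorphism $D$. Hence $\theta+\mathbb D(v,D)$ has the form $(0,\Omega)$. By (4), $(\Omega,[v,D])$ is a solution whose period is the class of $\theta$. ∎

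**Special cases.**

- In constant curvature, $\mathcal K=\mathcal W$. Then $\sigma$ and (K) disappear, leaving the three equations of [DJ1].
- In Euclidean space, $(0,\Omega(X))$ is the jet at $f(x)$ of the Killing field $y\mapsto\Omega(X)(y-f(x))$. So the class of a solution comes from a global bending exactly when $\oint\Omega=0$ and $\oint\Omega f=0$ on every loop.
- In a locally symmetric space, $\mathcal K=\{(v,D):D\cdot\tilde R=0\}$; see [CELM, §1]. Then $\sigma$ can be identified with the tensor $\dot R$, and (K) reads $\tilde\nabla_X\dot R=-\Omega(X)\cdot\tilde R$.
- If $\mathcal K=0$, then $\sigma$ already contains the bending and nothing remains to be integrated.

## 3. The algebraic lemma

From now on all inner products are positive definite. An expression such as $\omega(A,B)$ denotes the span of the values of $\omega$ on $A\times B$.

Let $V$ be a finite-dimensional real vector space and $S\neq0$ a Euclidean space. Let $\omega\colon V\times V\to S$ be alternating, with $\omega(V,V)=S$. Call a linear map $\psi\colon V\to S$ a *syzygy* if
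$$\langle\psi x,\omega(y,z)\rangle+\langle\psi y,\omega(z,x)\rangle+\langle\psi z,\omega(x,y)\rangle=0\qquad(x,y,z\in V).$$

**Lemma 1.** *Suppose that $\omega_x=\omega(x,\cdot)$ is a syzygy for every $x\in V$. Then at least one of the following holds.*

*(a) For some $w\in V$, the only syzygy with $\psi(V)\perp\omega(w,V)$ is $\psi=0$.*

*(b) There are subspaces $0\ne L\subset S$ and $H\subset V$ such that $\operatorname{codim}H\le\dim L$ and $\psi(H)\perp L$ for every syzygy $\psi$.*

The hypothesis is the Bianchi identity for $\langle\omega,\omega\rangle$. The proof uses regular elements, as in Moore's theory of flat bilinear forms [M2], to imitate the root decomposition of a symmetric space. Step 3 is modelled on the use of Cartan's identity for isoparametric hypersurfaces.

*Proof.* The definitions give two rules. For all $y,z$,
$$\omega(u,x)=0\ \Longrightarrow\ \langle\omega(u,y),\omega(x,z)\rangle=\langle\omega(u,z),\omega(x,y)\rangle.\tag{5}$$
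For every syzygy $\psi$,
$$\omega(u,x)=\omega(u,y)=0\ \Longrightarrow\ \psi u\perp\omega(x,y)\ \text{ and }\ \omega(u,V)\perp\omega(x,y).\tag{6}$$

**Step 1: roots.** Let $w$ range over the open set where $\omega_w$ has maximal rank. There $K=\ker\omega_w$ and $T=\operatorname{im}\omega_w$ are smooth bundles. If $k$ is a local section of $K$, differentiating $\omega(w,k)=0$ in a direction $y$ gives
$$\omega(k,y)=\omega(w,\partial_yk).\tag{7}$$
Hence $\omega(K,V)\subset T$. By (6), $\omega(K,K)\perp T$, so $\omega(K,K)=0$. Each $k\in K$ therefore defines $\Phi_k\in\operatorname{End}T$ by $\omega_k=\Phi_k\omega_w$.

Rule (5) for the pair $(w,k)$ shows that $\Phi_k$ is symmetric. For a pair $k,k'\in K$, it shows that $\Phi_k\Phi_{k'}$ is symmetric. Thus the $\Phi_k$ commute.

Choose $(w,k)$ so that $\Phi_k$ has the largest possible number of distinct eigenvalues, and extend $k$ to a local section of $K$. On a small open set $O$, the distinct eigenvalues $\lambda_i$ and the eigenspaces $T_i$ of $\Phi_k$ are then smooth in $w$.

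At each point of $O$, every $\Phi_u$ with $u\in K$ is a scalar $\chi_i(u)$ on $T_i$. Otherwise $\Phi_{k+tu}$ would have more eigenvalues for small $t\ne0$. The functionals $\chi_i$ satisfy $\chi_i(w)=1$ and $\chi_i(k)=\lambda_i$.

Let $\pi_i\colon S\to T_i$ be the orthogonal projection, and put $k_i=k-\lambda_iw\in\ker\chi_i$. Then
$$\omega(k_i,y)=\sum_l(\lambda_l-\lambda_i)\,\pi_l\omega(w,y).\tag{8}$$
Set
$$E_i=\ker\omega_{k_i}=\omega_w^{-1}(T_i),\qquad T_i'=\operatorname{im}\omega_{k_i}=\bigoplus_{l\ne i}T_l.$$

**Step 2: constant subspaces.** Define
$$H_i=\{h\in V:\omega(h,E_i)\subset T_i'\}.$$
For $u\in K$ and $e\in E_i$ we have $\omega(u,e)=\chi_i(u)\omega(w,e)$. Thus $H_i\cap K=\ker\chi_i$. Since $w\in E_i$, we also have $\omega_w(H_i)\subset T_i'$.

Differentiating $\omega(k_i,e)=0$, for sections $e$ of $E_i$, shows that $\partial_yk_i\in H_i$. By (7), $\omega_w$ maps the space of these derivatives onto $T_i'$. Consequently
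$$H_i=\ker\chi_i+\{\partial_yk_i:y\in V\},\qquad \operatorname{codim}H_i=\dim T_i+1,\qquad V=H_i+E_i.\tag{9}$$
In particular, $H_i$ is a smooth bundle. Moreover, $k_i\in H_i$ and $\omega(H_i,E_i)\subset T_i'=\omega(k_i,H_i)$. Hence
$$T_i'\subset\omega(H_i,H_i)=\omega(H_i,V).$$

Put $S_i=\omega(H_i,V)^\perp$. Replace $O$ by a connected nonempty open subset on which all the $S_i$ have constant dimension. Take sections $\xi$ of $S_i$ and $h,h'$ of $H_i$, and differentiate $\langle\xi,\omega(h,h')\rangle=0$. The terms containing derivatives of $h$ or $h'$ vanish, so $\partial_y\xi\perp\omega(H_i,H_i)$. Thus $\partial_y\xi\in S_i$, and **$S_i$ is independent of $w\in O$**.

The fixed subspace $N_i=\{x:\omega(x,V)\perp S_i\}$ contains $H_i$ at every point of $O$. It is proper if $S_i\neq0$. Shrink $O$ so that it misses all the proper $N_i$.

**Step 3: if $S_i\ne0$, then $T_i\subset S_i$ throughout $O$.** Fix such an $i$ and a point $w\in O$. For $j\ne i$, put $G_j=H_i\cap E_j$. By Step 2,
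$$\omega_w(G_j)=T_j,\qquad H_i=\ker\chi_i+\sum_{j\ne i}G_j.$$
Also $\omega(\ker\chi_i,V)\subset T_i'$. Call indices $j,l\ne i$ *linked* if $\pi_i\omega(G_j,G_l)\ne0$. This relation is symmetric, and it suffices to show that no indices are linked.

Let $z\in G_j$. We first claim that $\omega_{k_i+tz}$ has constant rank for small $t$. Here $k_i$ and $k_j$ denote the vectors at the fixed point $w$.

We have $\omega(w+tz,k_j)=0$. Let $c_t$ be the value on $k_j$ of the functional $\chi_i$ at the point $w+tz$. Then
$$u_t=k_j-c_t(w+tz)$$
lies in the kernel of that functional. Hence $u_t\in N_i$ and $\operatorname{rank}\omega_{u_t}\le\dim T_i'$. At $t=0$ we have $c_0=\lambda_i-\lambda_j\neq0$ and $u_0=k_i$. Since $u_t,u_0,z\in N_i$ but $w\notin N_i$, it follows that $c_t=c_0$. So $u_t=k_i-c_0tz$, and the claim follows from lower semicontinuity of rank.

Therefore each $e\in E_i$ extends to a smooth curve $e+te_1+t^2e_2+O(t^3)$ in $\ker\omega_{k_i+tz}$. Comparing coefficients gives
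$$\omega(z,e)=-\omega(k_i,e_1),\qquad\omega(z,e_1)=-\omega(k_i,e_2)\in T_i'.\tag{10}$$
Since $\omega(k_j,z)=0$, rule (5) gives, for every $y\in V$,
$$\langle\omega(k_j,y),\omega(z,e)\rangle=(\lambda_i-\lambda_j)\langle\omega(w,e),\omega(z,y)\rangle.\tag{11}$$

We use (11) twice. First take $y\in G_l$, so that the left side is $(\lambda_l-\lambda_j)\langle\omega(w,y),\omega(z,e)\rangle$. This shows that no index is linked to itself. It also shows that distinct $j,l$ are linked exactly when $\pi_l\omega(G_j,E_i)\ne0$.

Next take $y=e_1$, so that the right side vanishes by (10). Put $\tau_l=1/(\lambda_l-\lambda_i)$ for $l\ne i$. These numbers are distinct, and
$$\frac{\lambda_l-\lambda_j}{\lambda_l-\lambda_i}=\frac{\tau_j-\tau_l}{\tau_j}.$$
Evaluating the left side of (11) by (8) and (10), we obtain
$$\sum_{l\ne i}(\tau_j-\tau_l)\,|\pi_l\omega(z,e)|^2=0\qquad(z\in G_j,\ e\in E_i).\tag{12}$$

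Suppose a linked pair exists. Among the indices that occur in linked pairs, choose $j$ with $\tau_j$ largest. Then every term in (12) is nonnegative, and one term is positive for suitable $z$ and $e$. This contradiction completes Step 3.

**Step 4: if $S_i\ne0$, then $\psi(H_i)\perp S_i$ for every syzygy $\psi$.** Let $e$ be a section of $E_i$. By Step 3, $\omega(w,e)$ lies in the constant space $S_i$. Differentiating in a direction $e'\in E_i$ gives
$$\omega(e',e)\in S_i+T=S_i\oplus T_i',$$
an orthogonal sum. By (6) with $u=k_i$, we have $\omega(e',e)\perp T_i'$. So $\omega(E_i,E_i)\subset S_i$. By (9), $S=\omega(H_i,V)+\omega(E_i,E_i)$, and therefore $\omega(E_i,E_i)=S_i$.

Every $u\in\ker\chi_i$ satisfies $\omega(u,E_i)=0$. Thus (6) gives $\psi u\perp S_i$. In particular, $\psi k_i\perp S_i$ throughout $O$. Differentiation gives $\psi(\partial_yk_i)\perp S_i$, and (9) completes the step.

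**Step 5: conclusion.** Suppose (a) fails. Fix $w\in O$ and a syzygy $\psi\ne0$ with $\psi(V)\perp T$. Since $V=\sum_i E_i$, there are $i$ and $e\in E_i$ with $\psi e\neq0$. For $h,h'\in H_i$,
$$\langle\psi e,\omega(h,h')\rangle=-\langle\psi h,\omega(h',e)\rangle-\langle\psi h',\omega(e,h)\rangle=0,$$
because $\omega(H_i,E_i)\subset T$. So $\psi e$ is a nonzero vector of $S_i$ orthogonal to $T_i$. By Step 3,
$$\dim S_i\ge\dim T_i+1=\operatorname{codim}H_i.$$
By Step 4, (b) holds with $L=S_i$ and $H=H_i$. ∎

## 4. Splitting the immersion

**Proposition 2.** *Let $V=V_1\oplus V_2$ have dimension $n$, let $W$ be a Euclidean space, and let $\alpha\colon V\times V\to W$ be symmetric and bilinear. Assume*
$$\langle\alpha(X,y),\alpha(U,z)\rangle=\langle\alpha(X,U),\alpha(y,z)\rangle\qquad(X\in V_1,\ U\in V_2,\ y,z\in V).\tag{13}$$
*If $S=\alpha(V_1,V_2)\ne0$, then there is a subspace $L\subset W$ with*
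$$L\cap S\neq0,\qquad \dim\mathcal N(\alpha_L)\ge n-\dim L.$$

*Proof.* Projecting $\alpha$ orthogonally onto $\alpha(V_1,V)$, or onto $\alpha(V_2,V)$, preserves both (13) and $S$. A subspace $L$ that works for the projected form works for $\alpha$. By induction on $\dim W$, we may therefore assume
$$\alpha(V_1,V)=W=\alpha(V_2,V).\tag{14}$$

Write $y=y_1+y_2$ according to the splitting, and define
$$\omega(y,z)=\alpha(y_1,z_2)-\alpha(z_1,y_2)\in S.$$
A map $\psi\colon V\to S$ is a syzygy exactly when both of the following hold, for $X,X'\in V_1$ and $U,U'\in V_2$:

- $\langle\psi X,\alpha(X',U)\rangle$ is symmetric in $X,X'$;
- $\langle\psi U,\alpha(X,U')\rangle$ is symmetric in $U,U'$.

For $\psi_v=\pi_S\alpha(v,\cdot)$, identity (13) turns these expressions into $\langle\alpha(X,X'),\alpha(U,v)\rangle$ and $\langle\alpha(X,v),\alpha(U,U')\rangle$. So every $\psi_v$ is a syzygy. The two conditions concern $\psi|_{V_1}$ and $\psi|_{V_2}$ separately. Since $\omega_x$ equals $-\psi_{x_2}$ on $V_1$ and $\psi_{x_1}$ on $V_2$, it is also a syzygy. Lemma 1 applies.

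In case (b), $\psi_v(H)\perp L$ for all $v$. Hence $H\subset\mathcal N(\alpha_L)$, and we are done.

In case (a), put $a=\alpha(w_1,\cdot)$ and $b=\alpha(w_2,\cdot)$. By (13), $\langle ay,bz\rangle$ is symmetric in $y,z$. After complexifying,
$$|(a+ib)(y+iz)|^2=|ay|^2+|az|^2+|by|^2+|bz|^2.$$
So $\ker(a+ib)$ is the complexification of $\Delta=\ker a\cap\ker b$. In particular, $\dim\Delta\ge n-\dim W$.

Let $v\in\Delta$. By (13), $\alpha(v,V)$ is orthogonal to
$$\alpha(w_1,V_2)+\alpha(V_1,w_2)=\omega(w,V).$$
Thus $\psi_v=0$ by (a), that is, $\alpha(v,V)\perp S$. Using (13) again,
$$\alpha(V_1,v)\perp\alpha(V_2,V),\qquad \alpha(V_2,v)\perp\alpha(V_1,V).$$
By (14), $\alpha(v,\cdot)=0$. Hence $\Delta\subset\mathcal N(\alpha_W)$, and $L=W$ works. ∎

Call $\alpha$ *adapted* if $\alpha(TM_i,TM_j)=0$ for $i\ne j$. We use two published results, both recalled in [DV, §1].

- **Moore [M1].** An isometric immersion of a Riemannian product into Euclidean space with adapted second fundamental form is an extrinsic product.
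- **Nölker [N].** An isometric immersion of a warped product into $\mathbb Q_c^m$ with adapted second fundamental form is a warped product of isometric immersions. That is, it has the form $\Psi\circ(f_0\times\dots\times f_r)$ for a warped product representation $\Psi$ of $\mathbb Q_c^m$.

**Proof that $f$ splits in Theorem B(1).** At any point, take $V_2=TM_j$ and $V_1=V_2^\perp$. For a product metric, $R(X,z)U=0$ whenever $X\in V_1$ and $U\in V_2$. The Gauss equation then gives (13). If $\alpha(V_1,V_2)\ne0$, Proposition 2 yields $\nu_s\ge n-s$ for some $1\le s\le p$, contrary to the hypothesis. So $\alpha$ is adapted, and Moore's result applies. ∎

**Proof of Theorem B(2).** Fix $j\geq1$ and write $M=B\times_{\rho_j}M_j$, where $B$ is the warped product of the other factors. Take $V_1=TB$ and $V_2=TM_j$. On $V_1$, put $h=\rho_j^{-1}\operatorname{Hess}\rho_j+c\langle\,,\rangle$. The curvature formula for warped products and the Gauss equation give
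$$\langle\alpha(X,y),\alpha(U,z)\rangle-\langle\alpha(X,U),\alpha(y,z)\rangle=-h(X,y_1)\langle U,z_2\rangle.$$
Hence the form
$$\hat\alpha(y,z)=\big(\alpha(y,z),\ h(y_1,z_1)+\langle y_2,z_2\rangle\big)\in N_fM\oplus\mathbb R$$
satisfies (13), and $\hat\alpha(V_1,V_2)=\alpha(V_1,V_2)$.

If this space is nonzero, take $L$ from Proposition 2 and put $L'=L\cap N_fM$. Its dimension $s$ satisfies $s\ge1$ and $s\geq\dim L-1$. Since $\mathcal N(\hat\alpha_L)\subset\mathcal N(\alpha_{L'})$, we get $\nu_s\ge n-s-1$, a contradiction. So $\alpha$ is adapted, and Nölker's result applies. ∎

## 5. Splitting the bendings

**Proof of Theorem C.** We begin with two observations.

First, if $g\colon N\to\mathbb R^m$ has (P), then its tangent spaces together span $\mathbb R^m$. Otherwise, a constant normal vector multiplied by a nonconstant function would violate (P).

Second, (P) passes to products. Suppose $g_1,g_2$ have (P), and let $F=(F_1,F_2)$ satisfy the conditions in (P) for $g_1\times g_2$. Restricting to slices shows that $F_1$ depends only on the second variable. Its derivatives are then orthogonal to all tangent spaces of $g_1$, so $F_1$ is constant. The same holds for $F_2$.

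*Sufficiency.* By induction and the second observation, we may take $r=2$. Let $\mathcal T=(\mathcal T_1,\mathcal T_2)$ be a bending. For $X\in TM_1$ and $U\in TM_2$,
$$\langle\partial_U\mathcal T_1,f_{1*}X\rangle+\langle\partial_X\mathcal T_2,f_{2*}U\rangle=0.\tag{15}$$
Fix $U\in T_yM_2$ and put $F=\partial_U\mathcal T_1(\cdot,y)$. By (15), the form $\langle F,df_1\rangle$ is exact on $M_1$. Hence $\langle F_*X,f_{1*}Y\rangle$ is symmetric. Differentiating the bending equation for $X,Y\in TM_1$ in the direction $U$ shows that it is also skew. So $dF$ is normal-valued, and $F$ is constant by (P).

Together with the same argument for $\mathcal T_2$, this gives globally
$$\mathcal T(x,y)=\big(\tau_1(x)+u(y),\ v(x)+\tau_2(y)\big),$$
where $\tau_i$ is a bending of $f_i$. Equation (15) becomes
$$\langle u_*U,f_{1*}X\rangle+\langle v_*X,f_{2*}U\rangle=0.$$
The tangent spaces of each $f_i$ span its ambient space. Hence $f_{1*}X\mapsto v_*X$ extends to a well-defined constant linear map $Q$, and $u_*=-Q^{t}f_{2*}$. Up to a constant, $(u,v)=(-Q^tf_2,Qf_1)$, which is the restriction of a Killing field.

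*Necessity.* Suppose a nonconstant $F$ violates (P) for $f_1$, with $\langle F,df_1\rangle=d\varphi$. Choose a vector $e$ such that $\langle f_2,e\rangle$ is nonconstant, and put
$$\mathcal T=\big(\langle f_2,e\rangle F,\ -\varphi e,\ 0,\dots,0\big).$$
This is a bending: the two terms in (15) cancel, and all other terms in the bending equation vanish. Its mixed derivative $\partial_X\partial_U\mathcal T$ is not identically zero. That derivative vanishes for sums of bendings of the factors and Killing fields, so $\mathcal T$ does not split. ∎

**End of the proof of Theorem B(1).** By Theorem C, it suffices to check (P) for each $f_i$. Suppose $dF$ is normal to $f_i$. Differentiating $\langle F_*Y,f_{i*}Z\rangle=0$ gives
$$\langle F_*Y,\alpha(X,Z)\rangle=-\langle\operatorname{Hess}F(X,Y),f_{i*}Z\rangle,$$
which is symmetric in $X,Y$. Suppose $L=\operatorname{im}F_*$ has dimension $s>0$ at some point. Then
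$$\ker F_*\oplus\bigoplus_{j\ne i}TM_j\subset\mathcal N(\alpha_L).$$
This gives $\nu_s\ge n-s$, a contradiction. So $F$ is constant. ∎

## 6. Sharpness

For $q\ge2$, consider the isometric immersion
$$g\colon S^1\times S^{q-1}\to\mathbb C^q,\qquad g(t,y)=e^{it}y.$$
Its second fundamental form is not adapted, since $\alpha(\partial_t,U)=ie^{it}U$. Its normal vectors are $e^{it}(-ay+i\xi)$, with $a\in\mathbb R$ and $\xi\in y^\perp\subset\mathbb R^q$. The corresponding shape operators are
$$A_{a,\xi}(\tau,U)=(a\tau+\langle\xi,U\rangle,\ \tau\xi+aU).$$
For an $s$-dimensional normal subspace $L$, the codimension of $\mathcal N(\alpha_L)$ is therefore:

- $s+1$, if $L\subset\{a=0\}$;
- at least $q-1$, if $s=1$ and $L\not\subset\{a=0\}$;
- $q$, in all other cases.

**Part (1).** For $n>p\geq2$, take $q=p$ and $f=\mathrm{id}_{\mathbb R^{n-p}}\times g$. Then $\nu_s\le n-s$ for all $s$, but $f$ is not an extrinsic product of its three factors. For $p\ge3$, every inequality of Theorem B(1) holds except the last, where $\nu_p=n-p$. For $p=1$, take a cylinder over a circle and split its domain $\mathbb R^n$ as $\mathbb R\times\mathbb R^{n-1}$ along a line oblique to the rulings.

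**Part (2).** Regard $g$ as an immersion into $S^{2q-1}$. Its normal space is then $\{a=0\}$, so $\nu_s=n-s-1$ for every $s$. The cone over $g$, defined on $\mathbb R_+\times_rS^1\times_rS^{q-1}$, is a Euclidean example with the same property. Neither has adapted second fundamental form. This completes the proof of Theorem B.

**The new range of codimensions occurs.** For $d\ge2$, take the graph of $(x_1x_2,\dots,x_1x_d)$ over $\mathbb R^d$. At the origin it has $\nu_s=d-s-1$ for $1\le s\le d-1$. For a product of two such graphs, $\mathcal N(\alpha_L)$ is the sum of the nullity spaces of the two projections of $L$. So the product satisfies $\nu_s<n-s$ at the origin, and hence nearby. Its codimension is $p=n-2$, whereas the earlier splitting theorem requires $p<n/2$.
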